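\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\bx}{\bar{\mathbf{x}}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Eb}{\mathbf{E}}
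\newcommand{\Pb}{\mathbf{P}}
\newcommand{\La}{\mathbf{\Lambda}}
\newcommand{\Si}{\mathbf{\Sigma}}
\newcommand{\bD}{\bar{\mathbf{D}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Simultaneously Structured Models:\\ A Short Proof via the Least-norm Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oymak, Jalali, Fazel, Eldar and Hassibi proved that a signal with several structures cannot be recovered from Gaussian measurements by any combination of the associated norms, even under a cone constraint, until the number of measurements reaches a threshold set by a single one of the norms. Their proof, like the later ones for the unconstrained problem, goes through subdifferentials and then invokes a theorem on random subspaces meeting cones. We give a direct proof that takes less than a page. With too few measurements, the feasible point of least Euclidean length is so short that it beats the signal in every norm at once. The proof uses only a supporting hyperplane, a net of the sphere and Gaussian concentration. It gives the original threshold, for every closed convex cone, with a better probability bound. We also derive the deterministic failure criterion and the lower bounds for sparse and low-rank matrices.
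\end{abstract}

\section{Introduction}

A signal with a low-dimensional structure can often be recovered from few linear measurements by minimizing a suitable norm, such as the $\ell_1$ norm for sparse vectors or the nuclear norm for low-rank matrices. When several structures are present, one may hope that minimizing a combination of the norms needs far fewer measurements. Oymak et al.~\cite{OJFEH} showed that this hope is unfounded. For example, a $d\times d$ matrix of rank one with a $k\times k$ block of $\pm1$ entries, and zeros elsewhere, lies in a model with $O(k)$ parameters. Yet every combination of the $\ell_1$ and nuclear norms needs $\Omega(\min\{k^2,d\})$ Gaussian measurements to recover it.

Their main theorem \cite[Theorem 3.2]{OJFEH} establishes such a bound for arbitrary norms and an arbitrary convex cone constraint. This paper gives a simpler proof of it. Table~\ref{tab} compares the ingredients with those of the earlier proofs.

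\begin{table}[h]
\centering\small
\begin{tabular}{l|l|l|l}
Proof & Cone constraint & Convex analysis & Probability\\ \hline
\cite{OJFEH} & yes & KKT conditions, subdifferential & Gordon's escape theorem,\\
 & & chain rule, Moreau decomposition & extreme singular values\\ \hline
\cite{MHWG,KSJ} & no & subdifferentials, polar cones, & approximate kinematic formula,\\
 & & circular cones & statistical dimension estimates\\ \hline
Here & yes & a supporting hyperplane & concentration on a net\\
\end{tabular}
\caption{Ingredients of the proofs of the Gaussian lower bound.}\label{tab}
\end{table}

\subsection{Contributions}

\paragraph{One competitor for all norms.}
The earlier proofs study the possible dual certificates for the signal $\x_0$. We exhibit a better feasible point instead. The argument can be summarized as follows.
\begin{quote}\emph{Every sufficiently short vector is smaller than $\x_0$ in all of the norms. When there are few measurements, some feasible vector is that short.}\end{quote}
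The first statement is one inequality. The second involves neither the norms nor the way they are combined.

\paragraph{Cone constraints by elementary means.}
Without a cone constraint, the short vector is the projection of $\x_0$ onto the row space of the measurement matrix. With one, a net argument produces it. We give that argument in full, so no Gaussian comparison inequality or integral geometry is needed.

\paragraph{Stronger conclusions.}
The probability bound improves on that of \cite{OJFEH}. Without a cone constraint, a few more lines also improve on the bounds of \cite{MHWG,KSJ}.

\subsection{Earlier work}

The proof in \cite{OJFEH} starts from the KKT conditions and shows that the subgradients of the objective are correlated with $\x_0$. It then bounds three singular values of the measurement matrix. One of them is restricted to the cone and is controlled by Gordon's escape theorem \cite{Gordon}. The simplest earlier proof we know is due to Mu, Huang, Wright and Goldfarb \cite{MHWG}, for sums of norms without a cone constraint. They enclose the subdifferential in a circular cone, estimate the statistical dimension of that cone, and apply the approximate kinematic formula of \cite{ALMT}. Kliesch, Szarek and Jung \cite{KSJ} extended this argument to maxima of norms.

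Our ingredients are classical. The parameter $\kappa$ below comes from \cite{MHWG}, and its interpretation through the Euclidean ball inscribed in a norm ball appears in \cite[Figure 2]{OJFEH}. Lemma~\ref{net} is a weak form of the Dvoretzky--Milman theorem, and its proof is Milman's net argument \cite{Milman} in Pisier's Gaussian form \cite{Pisier}. Finer results on Gaussian images of cones can be found in \cite{HanRen}. The existence of short solutions to random linear systems is also familiar as the quotient property in compressed sensing \cite{Woj} and in minimum-norm interpolation \cite{LS}. What we add is the observation that such a solution proves the theorem of \cite{OJFEH} directly.

\subsection{Outline of the paper}
Section~\ref{setup} fixes the notation, and Section~\ref{results} states the results. The main theorem is proved in Sections~\ref{prelim} and~\ref{mainproof}. The rest of Section~\ref{general} treats the unconstrained problem, and Section~\ref{slr} treats sparse and low-rank matrices. We conclude in Section~\ref{disc}. References to numbered items of \cite{OJFEH,MHWG} follow the arXiv versions.

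\section{Problem Setup}\label{setup}

We write $\|\cdot\|_2$ for the Euclidean norm (the Frobenius norm for matrices) and $\bx=\x/\|\x\|_2$. Throughout, $\g$ is a standard normal vector in $\R^n$. The measurement matrix $\A\in\R^{m\times n}$ is called \emph{Gaussian} if its entries are independent standard normal variables.

Fix a signal $\x_0\ne0$ in a closed convex cone $\Cc\subseteq\R^n$, and norms $\|\cdot\|_{(1)},\dots,\|\cdot\|_{(\tau)}$. Set
\[
L_i=\max_{\|\x\|_2=1}\|\x\|_{(i)},\qquad \kappa_i=\frac{\|\bx_0\|_{(i)}}{L_i}\in(0,1],\qquad \kappa_{\min}=\min_i\kappa_i .
\]
The size of the cone is measured by its normalized Gaussian distance
\[
\bD(\Cc)=\E\dist(\g,\Cc)/\sqrt n\in[0,1].
\]

\subsection{Convex recovery program}
A point $\x$ is \emph{feasible} if $\x\in\Cc$ and $\A\x=\A\x_0$. The recovery programs are
\begin{equation}\label{prog}
\text{minimize}\quad f(\x)=h(\|\x\|_{(1)},\dots,\|\x\|_{(\tau)})\quad\text{over feasible }\x .
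\end{equation}
Here $h:\R_+^\tau\to\R_+$ is convex and non-decreasing, and $h(a)<h(b)$ whenever $a_i<b_i$ for all $i$. The last condition holds if $h$ is strictly increasing in some coordinate, as assumed in \cite{OJFEH}. It also holds for weighted maxima. For a weighted sum $f=\sum_i\lambda_i\|\cdot\|_{(i)}$, with $\lambda_i\ge0$ not all zero, we put
\[
\kappa_\lambda=\frac{\sum_i\lambda_iL_i\kappa_i}{\sum_i\lambda_iL_i}\in(0,1].
\]

\begin{definition}[Domination]
The signal $\x_0$ is \emph{dominated} if some feasible $\x$ satisfies $\|\x\|_{(i)}<\|\x_0\|_{(i)}$ for every $i$.
\end{definition}

A dominated signal is not a minimizer of any of the programs \eqref{prog}, even if $h$ is chosen with knowledge of $\A$ and $\x_0$. We denote by $\hx$ the feasible point of least Euclidean norm.

\section{Main Results: Theorem Statements}\label{results}

\subsection{General simultaneously structured signals}

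We begin with the deterministic criterion of \cite[Theorem 3.1 and Proposition 3.1]{OJFEH}. The main theorem will not depend on it.

\begin{theorem}[Deterministic failure]\label{det}
Let $\Cc=\R^n$, let $\A$ have full row rank, and put $\rho=\inf_{\s\in\partial f(\x_0)}|\ip{\bar\s}{\bx_0}|$. If
\[
\rho>\|\A\bx_0\|_2/\sigma_{\min}(\A^T),
\]
then $\x_0$ is not a minimizer of \eqref{prog}. Moreover $\rho\ge\kappa_{\min}$, and $\rho\ge\kappa_\lambda$ for a weighted sum.
\end{theorem}

The next statement is the main theorem.

\begin{theorem}[Gaussian lower bound]\label{main}
Let $\A$ be Gaussian and
\[
m\le m_{low}:=\frac{(1-\bD(\Cc))\,n\kappa_{\min}^2}{100}.
\]
With probability at least $1-3\exp(-0.9\,m_{low})$, the signal $\x_0$ is dominated, and hence is not a minimizer of any of the programs \eqref{prog}.
\end{theorem}

\noindent\textbf{Remark:} Theorem 3.2 of \cite{OJFEH} has the same $m_{low}$, with the smaller probability
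\[
1-10\exp\big(-\tfrac1{16}\min\{m_{low},(1-\bD(\Cc))^2n\}\big).
\]
The weighted version \cite[Corollary 3.1]{OJFEH} improves in the same way.

\begin{corollary}[Weighted lower bound]\label{weighted}
Let $\A$ be Gaussian, let $f$ be a weighted sum, and let $m\le m'_{low}:=(1-\bD(\Cc))n\kappa_\lambda^2/100$. With probability at least $1-3\exp(-0.9\,m'_{low})$, $\x_0$ is not a minimizer of \eqref{prog}.
\end{corollary}

Without a cone constraint, the factor $100$ can be dropped.

\begin{proposition}[No cone constraint]\label{free}
Let $\Cc=\R^n$, let $\A$ be Gaussian, and let $m<N:=n\kappa_{\min}^2$. Then $\x_0$ is dominated with probability at least $1-\exp\big(-\frac{(N-m)^2}{4N}\big)$.
\end{proposition}

For comparison, \cite[Theorem 5]{MHWG} bounds the probability of recovery by $4\exp\big(-\frac{(N-2-m)^2}{16(N-2)}\big)$ for $m\le N-2$, and \cite{KSJ} replaces $16$ by $8$.

\subsection{Sparse and low-rank matrices}\label{slrstate}

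Let $\|\X\|_1$, $\|\X\|_{1,2}$ and $\|\X\|_\star$ be the sums of the absolute entries, of the Euclidean column norms, and of the singular values of $\X$. We identify $\R^{d_1\times d_2}$ with $\R^n$, where $n=d_1d_2$, and write $d=\max\{d_1,d_2\}$.

\begin{theorem}[Sparse and low-rank recovery]\label{slrthm}
Let $\X_0\ne0$ have rank $r$, with exactly $k_1$ nonzero rows and $k_2$ nonzero columns. Let $\Cc=\R^{d_1\times d_2}$, or let $\Cc$ be the positive semidefinite (PSD) cone if $\X_0$ is PSD. Consider either
\begin{itemize}
\item[(a)] the norms $\|\X\|_{1,2}$, $\|\X^T\|_{1,2}$, $\|\X\|_\star$, with $m_0=\min\{d_1k_2,\,d_2k_1,\,rd\}$; or
\item[(b)] the norms $\|\X\|_1$, $\|\X\|_\star$, with $m_0=\min\{\|\bar\X_0\|_1^2,\,d\|\bar\X_0\|_\star^2\}$.
\end{itemize}
If $\A$ is Gaussian and $m\le cm_0$, where $c=1/12800$, then $\X_0$ is dominated with probability at least $1-3\exp(-0.9\,cm_0)$.
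\end{theorem}

For PSD matrices, $m_0=rd$ in (a). Up to the values of the constants, the theorem contains the convex parts (a1), (b1) and (c1) of \cite[Theorem 3.3]{OJFEH}.

\section{Proofs for General Models}\label{general}

We use Gaussian concentration in its textbook form \cite[Theorem 5.6]{BLM}: if $F:\R^n\to\R$ is $L$-Lipschitz and $t\ge0$, then
\begin{equation}\label{conc}
\Pro\big(|F(\g)-\E F(\g)|\ge t\big)\le2e^{-t^2/(2L^2)}.
\end{equation}
Integrating this tail gives $\operatorname{Var}F(\g)\le4L^2$.

\subsection{Preliminary lemmas}\label{prelim}

The first lemma is the only place where the norms enter the proof of the main theorem.

\begin{lemma}[Short vectors win]\label{short}
If $\|\x\|_2<\kappa_{\min}\|\x_0\|_2$, then $\|\x\|_{(i)}<\|\x_0\|_{(i)}$ for all $i$. If $f$ is a weighted sum and $\|\x\|_2<\kappa_\lambda\|\x_0\|_2$, then $f(\x)<f(\x_0)$.
\end{lemma}

\begin{proof}
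In the first case, $\|\x\|_{(i)}\le L_i\|\x\|_2<L_i\kappa_i\|\x_0\|_2=\|\x_0\|_{(i)}$. In the second case, $f(\x)\le\sum_i\lambda_iL_i\|\x\|_2<\sum_i\lambda_iL_i\kappa_i\|\x_0\|_2=f(\x_0)$.
\end{proof}

\begin{lemma}[Wide sets surround the origin]\label{net}
Let $K\subseteq\{\x:\|\x\|_2\le2\}$ be nonempty and convex, and let $w=\E\sup_{\x\in K}\ip{\g}{\x}$. If $\A$ is Gaussian, then $0$ is an interior point of $\A K$ with probability at least $1-2\cdot9^me^{-w^2/32}$.
\end{lemma}

\begin{proof}
Fix a maximal $\frac14$-separated subset $\mathcal N$ of the unit sphere of $\R^m$. Every unit vector is within $\frac14$ of $\mathcal N$. Also $|\mathcal N|\le9^m$, since the open balls of radius $\frac18$ around its points are disjoint and lie in a ball of radius $\frac98$. Put
\[
\psi(\z)=\sup_{\x\in K}\ip{\z}{\A\x},\qquad M=\sup_{\x\in K}\|\A\x\|_2 .
\]
Then $\psi$ is $M$-Lipschitz, and its maximum on the unit sphere is $M$.

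Suppose that $0$ is not interior to the convex set $\A K$. By the supporting hyperplane theorem, $\psi(\z)\le0$ for some unit vector $\z$. Approximating $\z$ and a maximizer of $\psi$ by points $\ub,\ub'\in\mathcal N$, we get
\[
\psi(\ub)\le M/4,\qquad\psi(\ub')\ge3M/4 .
\]
So $\psi(\ub')\ge3\psi(\ub)$, and these two values cannot both lie in the interval $(w/2,\,3w/2)$.

On the other hand, for a fixed unit vector $\ub$, the value $\psi(\ub)$ is a $2$-Lipschitz function of the standard normal vector $\A^T\ub$, with mean $w\ge0$. By \eqref{conc}, it misses that interval with probability at most $2e^{-w^2/32}$. A union bound over $\mathcal N$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

We show that the measurements of any fixed vector are matched by a short vector of the cone.

\begin{proposition}[Short solutions]\label{key}
Let $\vb\ne0$, $0<\kappa\le1$ and $m\le\mu:=(1-\bD(\Cc))n\kappa^2/100$. If $\A$ is Gaussian, then with probability at least $1-3e^{-0.9\mu}$, $\A\vb$ is an interior point of $\{\A\p:\p\in\Cc,\ \|\p\|_2<\kappa\|\vb\|_2\}$.
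\end{proposition}

\begin{proof}
We may assume that $\|\vb\|_2=1$. Apply Lemma~\ref{net} to $K=\{\p-\vb:\p\in\Cc,\ \|\p\|_2<\kappa\}$. Since $\E\ip{\g}{\vb}=0$,
\[
w=\kappa\E\phi(\g),\qquad\text{where}\quad\phi(\g)=\sup\{\ip{\g}{\p}:\p\in\Cc,\ \|\p\|_2<1\}.
\]
The squared distance from $\g$ to the ray through a unit vector $\p$ is $\|\g\|_2^2-\max\{\ip{\g}{\p},0\}^2$. Minimizing over the rays of $\Cc$ gives
\[
\phi(\g)^2+\dist(\g,\Cc)^2=\|\g\|_2^2 .
\]
Both $\phi$ and $\dist(\cdot,\Cc)$ are $1$-Lipschitz, so each has variance at most $4$. Taking expectations,
\[
(\E\phi(\g))^2\ge n-n\bD(\Cc)^2-8\ge(1-\bD(\Cc))n-8 .
\]
Thus $w^2\ge100\mu-8$. As $\frac{100}{32}-\ln9>0.9$, the exceptional probability in Lemma~\ref{net} is at most
\[
2\cdot9^\mu e^{-(100\mu-8)/32}\le2e^{1/4}e^{-0.9\mu}\le3e^{-0.9\mu}.\qedhere
\]
\end{proof}

Take $\vb=\x_0$ and $\kappa=\kappa_{\min}$. With the stated probability there is a feasible point of length less than $\kappa_{\min}\|\x_0\|_2$, and it dominates $\x_0$ by Lemma~\ref{short}. This proves Theorem~\ref{main}. Taking $\kappa=\kappa_\lambda$ instead proves Corollary~\ref{weighted}.\hfill$\square$

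\subsection{The unconstrained problem}

When $\Cc=\R^n$, the point $\hx$ is the orthogonal projection of $\x_0$ onto the row space of $\A$, and no net is needed.

\paragraph{Proof of Theorem \ref{det}.}
Let $\s\in\partial f(\x_0)$. Let $\kappa=\kappa_{\min}$, or $\kappa=\kappa_\lambda$ for a weighted sum. If $\|\x\|_2<\kappa\|\x_0\|_2$, then Lemma~\ref{short} gives $\ip{\s}{\x-\x_0}\le f(\x)-f(\x_0)<0$. Taking $\x=0$ shows that $\ip{\s}{\x_0}>0$, and taking the supremum over $\x$ shows that $\rho\ge\kappa$.

Now write $\hx=\A^T\z$. Then
\[
\|\hx\|_2^2=\ip{\hx}{\x_0}=\ip{\z}{\A\x_0}\le\|\hx\|_2\|\A\x_0\|_2/\sigma_{\min}(\A^T),
\]
so the hypothesis implies $\|\hx\|_2<\rho\|\x_0\|_2$. Hence $\ip{\s}{\hx}<\rho\|\s\|_2\|\x_0\|_2\le\ip{\s}{\x_0}$ for every $\s\in\partial f(\x_0)$. The derivative of the finite convex function $f$ at $\x_0$ in the feasible direction $\hx-\x_0$ equals $\max_{\s\in\partial f(\x_0)}\ip{\s}{\hx-\x_0}$ \cite[Theorem 23.4]{Rock}, and is therefore negative.\hfill$\square$

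\paragraph{Proof of Proposition \ref{free}.}
By rotation invariance, $\|\hx\|_2^2/\|\x_0\|_2^2$ has the law of $\beta=(g_1^2+\dots+g_m^2)/\|\g\|_2^2$. By Lemma~\ref{short}, it suffices to bound $\Pro(n\beta\ge N)$, which is a standard estimate (cf.\ \cite{DG}). Put $t=m/N$ and $\theta=(1-t)/2$. Since $\beta$ is independent of $\|\g\|_2$, Jensen's inequality gives $\E e^{\theta n\beta}\le\E e^{\theta\|\g\|_2^2\beta}=t^{-m/2}$. By Markov's inequality,
\[
\Pro(n\beta\ge N)\le\exp\big(-\tfrac N2(1-t+t\ln t)\big)\le\exp\big(-\tfrac N4(1-t)^2\big).
\]
The last step holds because $1-t+t\ln t$ vanishes to second order at $t=1$ and has second derivative $1/t\ge1$ on $(0,1]$.\hfill$\square$

\section{Proofs for Section \ref{slrstate}}\label{slr}

Both cones in Theorem~\ref{slrthm} satisfy $1-\bD(\Cc)\ge\frac18$. This is clear for the whole space. For the PSD cone, as in \cite[Appendix A]{OJFEH}, the symmetric part of a Gaussian matrix has expected squared norm $d(d+1)/2$, and by symmetry its positive eigenvalues account for half of this. Thus $\E\dist(\g,\Cc)^2=d^2-d(d+1)/4\le\frac34d^2$, and $\bD(\Cc)\le\frac{\sqrt3}2<\frac78$.

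\paragraph{Proof of (b).}
The two norms have $L_1=\sqrt n$ and $L_2=\sqrt{n/d}$. So $n\kappa_{\min}^2=m_0$, and Theorem~\ref{main} applies.\hfill$\square$

\paragraph{Proof of (a).}
We move $\X_0$ slightly in a direction that lowers all three norms, and restore the measurements with a short correction. Let $\X_0=\U\Si\V^T$ be a compact singular value decomposition. Let $\La_c$ and $\La_r$ be the diagonal matrices holding the reciprocals of the nonzero column and row lengths of $\X_0$, with zeros elsewhere. As in \cite[Lemma 7.1]{OJFEH}, consider
\[
\Eb_1=\X_0\La_c,\qquad\Eb_2=\La_r\X_0,\qquad\Eb_3=\U\V^T,
\]
whose squared lengths are $k_2$, $k_1$ and $r$. Their pairwise inner products are
\[
\tr(\La_c\X_0^T\La_r\X_0),\qquad\tr(\La_c\V\Si\V^T),\qquad\tr(\La_r\U\Si\U^T).
\]
Each is the trace of a product of two PSD matrices, hence nonnegative. So $\W=\bar\Eb_1+\bar\Eb_2+\bar\Eb_3$ satisfies $\ip{\Eb_i}{\W}\ge\|\Eb_i\|_2$ and $0<\|\W\|_2\le3$. For small $t>0$, put
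\[
\X_t=\Big(\mathbf I-\frac{t\La_r}{\sqrt{k_1}}\Big)\,\U\Big(\Si-\frac{t\,\mathbf I}{\sqrt r}\Big)\V^T\Big(\mathbf I-\frac{t\La_c}{\sqrt{k_2}}\Big)=\X_0-t\W+O(t^2).
\]
If $\X_0$ is PSD, then $\U=\V$, $\La_r=\La_c$ and $k_1=k_2$. So $\X_t\in\Cc$ for both cones. Furthermore,
\begin{equation}\label{deriv}
\|\X_t\|_{(i)}=\|\X_0\|_{(i)}-t\ip{\Eb_i}{\W}+o(t),\qquad i=1,2,3.
\end{equation}
For $i=1,2$, the zero columns and rows of $\X_0$ stay zero, and we differentiate the lengths of the others. For $i=3$, every subgradient of the nuclear norm at $\X_0$ has the form $\Eb_3+\Z$ with $\U^T\Z=0$ and $\Z\V=0$ \cite{Watson}, and every such $\Z$ is orthogonal to $\W$.

Let $\kappa=\frac14\min_i\|\Eb_i\|_2/L_i$. Since $L_1^2=d_2$, $L_2^2=d_1$ and $L_3^2=n/d$, we have $n\kappa^2=m_0/16$. Apply Proposition~\ref{key} with $\vb=\W$, noting that $\mu\ge cm_0$. Because $(\X_0-\X_t)/t\to\W$, on the event of that proposition there is, for all small $t>0$, a matrix $\Pb_t\in\Cc$ with $\|\Pb_t\|_2<3\kappa$ and $t\A\Pb_t=\A(\X_0-\X_t)$. Then $\X_t+t\Pb_t$ is feasible, and by \eqref{deriv},
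\[
\|\X_t+t\Pb_t\|_{(i)}\le\|\X_0\|_{(i)}-t\|\Eb_i\|_2+3t\kappa L_i+o(t)\le\|\X_0\|_{(i)}-\tfrac t4\|\Eb_i\|_2+o(t).
\]
For small $t$, this matrix dominates $\X_0$.\hfill$\square$

\section{Discussion}\label{disc}

The lower bound of \cite{OJFEH} has a simple explanation. The norm balls passing through $\x_0$ all contain the Euclidean ball of radius $\kappa_{\min}\|\x_0\|_2$, and the feasible set meets the interior of that ball when the measurements are few.

\paragraph{A common reason for failure.}
In Theorem~\ref{main}, the dominating point can always be taken to be $\hx$. This point depends only on $\A$, the measurements and the cone. A single event therefore covers every norm with $\|\bx_0\|/L\ge\kappa_{\min}$, however many such norms are combined.

\paragraph{Scope.}
We have not tried to optimize the constant $100$ under a cone constraint. Nor have we revisited the upper bounds and nonconvex recovery results of \cite{OJFEH}, or the auxiliary statements for general subspaces in its Section 6, which our proofs do not need. The estimates for non-Gaussian ensembles in \cite[Section 4]{OJFEH} are bounds on the ratio in Theorem~\ref{det}, and they apply unchanged.

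\end{document}
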